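# Simultaneous cosmological bounds on Dirac neutrino EFTs at dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** If neutrinos are Dirac particles, dimension six operators produce their right-handed components in the early Universe. The present limit $\Delta N_{\rm eff}<0.107$ excludes three thermalized right-handed neutrinos, so bounds based on their decoupling temperature must be replaced. We derive analytic lower bounds on $\Delta N_{\rm eff}$ that hold for incomplete thermalization and assume no spectral shape. For the nine operators with one right-handed neutrino and a four-point amplitude, the production matrix is a sum of squares. Its smallest eigenvalue is bounded for any flavor structure, whatever other operators are present. The six operators with two right-handed neutrinos are included when the couplings are flavor universal. For unit coefficients the cutoff must exceed $(0.79\text{–}2.3)\ {\rm PeV}\times(T_{\rm RH}/{\rm TeV})^{3/4}$, where $T_{\rm RH}$ is the reheating temperature. For three bosonic operators, $W$ and $Z$ decays give bounds of 290–500 TeV for any $T_{\rm RH}\ge20$ GeV.

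## I. Introduction

Oscillation experiments have established that neutrinos are massive, but not whether they are Dirac or Majorana particles. In the Dirac case the Standard Model (SM) must be supplemented by light right-handed neutrinos (RHNs), and heavy new physics coupled to them is described by the effective theory known as $\nu$SMEFT [1,2]. Biswas, Chun, Mandal and Nanda [3] surveyed the constraints on its dimension six operators. Their cosmological analysis starts with three RHNs in equilibrium and imposes $\Delta N_{\rm eff}<0.286$. Taking one operator at a time, it gives $\Lambda>80$, 50, 15 and 8 TeV for $\mathcal O_{LNB}$, $\mathcal O_{LNW}$, $\mathcal O_{HNe}$ and $\mathcal O_{HN}$. Related studies reach about 12 TeV for vector four-fermion operators [4,5], and magnetic moments are treated in Ref. [6].

Goldstein and Hill [7] have since obtained

$$\Delta N_{\rm eff}<0.107\quad(95\%\ {\rm C.L.}).\tag{1}$$

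Three RHNs that were ever in equilibrium contribute at least 0.14, so that initial condition is now excluded for every $\Lambda$. Yeh et al. [8] noted this consequence of the new helium data and estimated $M_{Z'}\gtrsim350$ TeV for a right-handed gauge interaction. The RHNs must instead remain out of equilibrium. The resulting bounds depend on $T_{\rm RH}$, as is familiar from ultraviolet freeze-in [9] and from light Goldstone bosons [10]. However, Eq. (1) allows 76% of the equilibrium energy density. At that level inverse reactions matter, and the spectrum need not be thermal.

Here we bound the solutions of the momentum-dependent kinetic equation for the RHN density matrices, with quantum statistics and flavor oscillations. We combine the H-theorem of Sigl and Raffelt [11] with the entropy production method of kinetic theory [12]. The new ingredients are the production matrix for the operator basis and an explicit entropy inequality for the RHN gas. Together they give bounds that cannot be evaded by cancellations between operators.

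Sec. II specifies the operators and assumptions, and Sec. III gives the production rate. The bounds are presented in Sec. IV, and we conclude in Sec. V. The derivations are in the Appendices.

## II. General setup

We add three RHNs $N_i$ to the SM, with interactions $\Lambda^{-2}\sum_aC_a\mathcal O_a$ and Hermitian conjugates where needed. The coefficients may be complex. In the notation of Ref. [3], the operators with one RHN and a four-point amplitude are

$$\begin{aligned}
\mathcal O_{LNB}&=\bar L\sigma^{\mu\nu}N\tilde HB_{\mu\nu},&\mathcal O_{LNW}&=\bar L\sigma^{\mu\nu}N\sigma_I\tilde HW^I_{\mu\nu},&\mathcal O_{HNe}&=\bar N\gamma^\mu e_R\,(\tilde H^\dagger iD_\mu H),\\
\mathcal O_{duNe}&=(\bar d_R\gamma_\mu u_R)(\bar N\gamma^\mu e_R),&\mathcal O_{QuNL}&=(\bar Qu_R)(\bar NL),&\mathcal O_{LNLe}&=(\bar LN)\epsilon(\bar Le_R),\\
\mathcal O_{LNQd}&=(\bar LN)\epsilon(\bar Qd_R),&\mathcal O_{LdQN}&=(\bar Ld_R)\epsilon(\bar QN).
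\end{aligned}$$

We split $C_{LNLe}$ into parts $C^S_{LNLe}$ and $C^A_{LNLe}$, symmetric and antisymmetric in the two doublet flavors, which makes nine structures. The six operators with two RHNs are

$$\mathcal O_{HN}=\bar N\gamma^\mu N\,(H^\dagger i\overleftrightarrow D_\mu H),\qquad \mathcal O_{\psi\psi NN}=(\bar\psi\gamma_\mu\psi)(\bar N\gamma^\mu N),\quad\psi=e_R,L,u_R,d_R,Q.$$

The operators $\mathcal O_{LNH}=\bar L\tilde HN(H^\dagger H)$ and $\mathcal O_{NN}=(\bar N\gamma_\mu N)^2$, and those violating baryon number, may be present, but we do not bound them.

We make the following assumptions.

1. The Universe is radiation dominated below $T_{\rm RH}$. The SM plasma is a heat bath with zero chemical potentials and conserved entropy.
2. Rates are computed at leading order in the SM couplings, and the running of the $C_a$ is neglected.
3. As in Ref. [3], $\Delta N_{\rm eff}$ is read off shortly before the active neutrinos decouple.

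Let $a$ be the scale factor, $x=ap/(aT)_{\rm RH}$ and $\theta=aT/(aT)_{\rm RH}$. Then $\theta=1$ above the electroweak crossover at $T_c\simeq160$ GeV [13], and $\theta$ is nondecreasing afterwards. We write $f=1/(e^x+1)$ and $f_\theta=1/(e^{x/\theta}+1)$. The $3\times3$ density matrix of the RHNs obeys [11]

$$\dot\varrho=-i[\Omega,\varrho]+\tfrac12\{\Gamma,f_\theta-\varrho\}+\mathcal I[\varrho,\bar\varrho],\tag{2}$$

and similarly for the antiparticle matrix $\bar\varrho$. The Hamiltonian $\Omega$ is arbitrary. The matrix $\Gamma\ge0$ describes reactions with one RHN, and $\mathcal I$ describes reactions with more than one.

In terms of the six eigenvalues $\varrho_i(x)$ of $\varrho$ and $\bar\varrho$, the normalized comoving energy and entropy are

$$E=\frac1{6I}\sum_i\int dx\,x^3\varrho_i,\qquad S=-\frac1{6I}\sum_i\int dx\,x^2\left[\varrho_i\ln\varrho_i+(1-\varrho_i)\ln(1-\varrho_i)\right],\tag{3}$$

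where $I=7\pi^4/120$. A thermal state with $\varrho_i=f_\xi$ has $E=\xi^4$ and $S=\frac43\xi^3$. The final value of $E$ determines

$$\Delta N_{\rm eff}=3\left(\frac{10.75}{106.75}\right)^{4/3}E\ \ge\ 0.1405\,E.\tag{4}$$

## III. RHN production above the electroweak crossover

For an operator with one RHN, define the positive matrix

$$X(C)_{ij}=\sum_r(C^{ri})^*\,C^{rj},$$

where $r$ runs over all SM flavor indices. For operators written with $\bar N$, we use the coefficient of the conjugate operator. Appendix A shows that for $T>T_c$

$$\Gamma(p)\ \ge\ \frac{\pi}{3456}\,\frac{pT^4}{\Lambda^4}\,K\tag{5}$$

as a matrix inequality, with

$$\begin{aligned}K={}&176\,X(C_{LNB})+528\,X(C_{LNW})+44\,X(C_{HNe})+168\,X(C_{duNe})+84\,X(C_{QuNL})\\&+84\,X\!\left(C_{LNQd}-\tfrac12C_{LdQN}\right)+63\,X(C_{LdQN})+42\,X(C^S_{LNLe})+14\,X(C^A_{LNLe}).\end{aligned}\tag{6}$$

All interference terms are included. Since $K$ is a sum of squares, it annihilates a flavor vector only if every coefficient does so separately. We denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\lambda_3$.

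We call the theory flavor universal if the interactions and the initial state treat all RHNs alike, so that $\varrho=\bar\varrho\propto\mathbb 1$. This is the setting of Ref. [3]. The coefficients of the operators with two RHNs are then proportional to $\delta^{ij}$. Omitting this factor, they enter through

$$n=2|C_{HN}|^2+\|C_{eeNN}\|^2+2\|C_{LLNN}\|^2+3\|C_{uuNN}\|^2+3\|C_{ddNN}\|^2+6\|C_{QQNN}\|^2,\tag{7}$$

where $\|C\|^2$ is the sum of $|C|^2$ over the SM flavor indices.

We bound the Hubble rate by $T^2/M$ with $M=M_{\rm Pl}/(1.66\sqrt{112})=6.95\times10^{17}$ GeV, which allows for the RHN energy density. The time integral of the rate is then measured by

$$\tau(\kappa)=\frac{\pi\kappa}{10368}\,\frac{M(T_{\rm RH}^3-T_c^3)}{\Lambda^4}\ \le\ \frac{\pi\kappa}{3456}\int\frac{T^5}{\Lambda^4}\,dt.\tag{8}$$

## IV. Constraints from $\Delta N_{\rm eff}$

### A. All operators at once

Suppose that $E\le S$ at $T_{\rm RH}>T_c$. This covers an empty RHN sector, any state with $\varrho,\bar\varrho\le f$, and any thermal state with temperature up to $4T_{\rm RH}/3$. Set

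$$\kappa=\begin{cases}\lambda_3&\text{for arbitrary flavor structure},\\ \lambda_3+7n&\text{for a flavor universal theory}.\end{cases}$$

Our main result, derived in Appendix B, is

$$\boxed{\ \Delta N_{\rm eff}\ge0.1405\,\xi^4,\qquad \tfrac13(1-\xi)^2(1+2\xi+3\xi^2)=\left[3^{1/3}+\tau(\kappa)\right]^{-3}\ }\tag{9}$$

where $\xi$ is the unique root in $[0,1]$. It holds for any $\Omega$ and any values of the remaining coefficients, including RHN self-interactions. It needs no information about rates below $T_c$, so it is unaffected by hadronic uncertainties.

Equation (1) requires $\xi<0.9342$, and hence $\tau<3.58$. Therefore

$$\Lambda>490\ {\rm TeV}\times\kappa^{1/4}\left(\frac{T_{\rm RH}^3-T_c^3}{{\rm TeV}^3}\right)^{1/4}.\tag{10}$$

In the general case, Eq. (10) means that some fixed combination of the three RHNs couples this weakly through all nine structures in Eq. (6) simultaneously. One cannot demand this of every combination, because two RHNs that decouple above $T_c$ give only $\Delta N_{\rm eff}=0.094$.

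### B. Operators with one RHN

A sharper bound is available when $\mathcal I=0$. Suppose that $\Gamma\ge\gamma(x,t)K$, with a constant positive matrix $K$ and a function $\gamma\ge0$. Appendix C shows that, for any initial state and any $\Omega$,

$${\rm Tr}\,\varrho(x)\ \ge\ f(x)\sum_{j=1}^3\left[1-e^{-\lambda_j\int\gamma\,dt}\right].\tag{11}$$

The matrices $\Gamma$ and $\Omega$ need not commute with each other or at different times. With Eq. (5), this gives

$$\Delta N_{\rm eff}\ge0.0468\sum_{j=1}^3\left[1-\big(1+\tau(\lambda_j)\big)^{-4}\right].\tag{12}$$

Equation (1) now requires $\tau(\lambda_3)<0.432$. The constant 490 TeV in Eq. (10) is thus replaced by 830 TeV.

### C. $W$ and $Z$ decays

Below the crossover, the decays $W\to\ell N$ and $Z\to\bar\nu N$ produce RHNs. Such decays are a known source of wrong-helicity neutrinos [14], but they are not among the scattering processes used in Ref. [3]. They are governed by

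$$K_V=c_w^4\left[X(C_{HNe})+4X(C_{LNW})\right]+2X(c_wC_{LNW}-s_wC_{LNB}),\tag{13}$$

with $c_w=m_W/m_Z$. This matrix is also a sum of squares, and we call its eigenvalues $\lambda^V_1\ge\lambda_2^V\ge\lambda_3^V$. For $\mathcal I=0$ and any $T_{\rm RH}\ge20$ GeV, Appendix C gives

$$\Delta N_{\rm eff}\ge0.0557\sum_{j=1}^3\left[1-\exp\left(-\lambda_j^V\left(\frac{365\ {\rm TeV}}{\Lambda}\right)^4\right)\right].\tag{14}$$

These RHNs are produced late and are less diluted, so two species already suffice to violate Eq. (1). The exponent must be below 1.03 for $j=3$ and below 3.24 for $j=2$. Hence

$$\Lambda>360\ {\rm TeV}\,(\lambda_3^V)^{1/4},\qquad\Lambda>270\ {\rm TeV}\,(\lambda_2^V)^{1/4}.\tag{15}$$

### D. Comparison with existing bounds

Table I gives the bounds for unit coefficients. For an operator with one RHN, each $N_i$ has a single unit entry, with all lepton flavor indices equal to $i$. For an operator with two RHNs, the coefficient is $\delta^{ij}$ for one SM generation.

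| Operator | $\kappa$ | Ref. [3] | Eq. (10), $T_{\rm RH}=1$ TeV | Eq. (12), $T_{\rm RH}=1$ TeV | Eq. (15), $T_{\rm RH}\ge20$ GeV |
|---|---|---|---|---|---|
| $\mathcal O_{LNB}$ | 176 | 80 (680) | 1780 | 3020 | 290 |
| $\mathcal O_{LNW}$ | 528 | 50 (680) | 2340 | 3970 | 500 |
| $\mathcal O_{HNe}$ | 44 | 15 | 1260 | 2130 | 310 |
| $\mathcal O_{HN}$ | 14 | 8 | 940 | – | – |
| $\mathcal O_{duNe}$ | 168 | 55 | 1760 | 2980 | – |
| $\mathcal O_{QuNL},\mathcal O_{LNQd},\mathcal O_{LdQN}$ | 84 | 24 | 1480 | 2510 | – |
| $\mathcal O_{LNLe}$ | 42 | 1.5 | 1240 | 2110 | – |
| $\mathcal O_{eeNN}$ | 7 | 12 | 790 | – | – |
| $\mathcal O_{LLNN}$ | 14 | 1.8 | 940 | – | – |
| $\mathcal O_{uuNN},\mathcal O_{ddNN}$ | 21 | 5.3 | 1040 | – | – |
| $\mathcal O_{QQNN}$ | 42 | 5.3 | 1240 | – | – |

**Table I.** Lower bounds on $\Lambda$ in TeV. The third column gives the $N_{\rm eff}$ bounds of Ref. [3] for the first four rows, with stellar cooling bounds in parentheses. For the other rows it gives the strongest bound quoted there. The fourth and fifth columns grow as $T_{\rm RH}^{3/4}$.

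At $T_{\rm RH}=1$ TeV, Eq. (10) exceeds the four $N_{\rm eff}$ bounds of Ref. [3] by factors between 22 and 117, without requiring that only one operator be present. This gain relies on Eq. (1) and on the stated reheating temperature. Every entry in the fourth column also exceeds the 350 TeV scale of Ref. [8], although that estimate refers to a specific gauge interaction.

For the dipoles, the recent supernova limit $\mu_{\nu_e}\lesssim4.8\times10^{-13}\mu_B$ [15] corresponds to $\Lambda\gtrsim1.5$ PeV for $\mathcal O_{LNB}$ and 1.1 PeV for $\mathcal O_{LNW}$. Equation (10) is stronger for both once $T_{\rm RH}\gtrsim0.8$ TeV. It also covers the direction $c_wC_{LNB}+s_wC_{LNW}=0$, in which the magnetic moment vanishes. Naturalness of the neutrino mass can give stronger limits on chirality-flipping operators [3,16], but those limits can be removed by tuning the Yukawa coupling, while ours cannot.

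At the boundary of Eq. (10), $\Lambda/T_{\rm RH}\gtrsim15\,\kappa^{1/4}$ for $T_{\rm RH}\le10^9$ GeV, so the effective theory applies there. For higher reheating temperatures, the argument can be started at any lower temperature at which it is valid.

## V. Concluding Remarks

We have derived lower bounds on $\Delta N_{\rm eff}$ in the Dirac $\nu$SMEFT that remain valid when the RHNs are only partly thermalized. For a reheating temperature of 1 TeV, present data place the cutoff near or above a PeV for every operator in Table I. For operators with one RHN, the main bound holds for arbitrary flavor structure and in the presence of any other operators. Gauge boson decays give bounds of several hundred TeV for reheating temperatures as low as 20 GeV, and they also constrain couplings of rank two.

The results have several limitations. We obtain no new bound if only one combination of RHNs interacts, or if $T_{\rm RH}<20$ GeV. Operators with two RHNs are bounded only in the flavor universal case. Higher-order thermal corrections are not included, although they affect $\Lambda$ only through the fourth root of the rate.

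Finally, the constraints need an observational limit below 0.14. Using the weakest variant in Ref. [7], $\Delta N_{\rm eff}<0.116$, lowers Eq. (10) by 7% and removes the second bound in Eq. (15). Equations (9), (12) and (14) do not depend on the data and can be applied directly to future measurements.

## Appendix A: Details of the production rate calculation

We set $T=1$ in the statistical factors. For the reactions $N+1\leftrightarrow2+3$, detailed balance gives

$$\Gamma_{ij}=\frac1{2p}\sum\int\frac{d^3p_1}{(2\pi)^32p_1}f_1\int d\Phi_2\;\mathcal M_i^*\mathcal M_j\,B,\qquad B=(1+e^{-p})(1\pm f_2)(1\pm f_3),\tag{A1}$$

where $\int d\Phi_2=1/8\pi$ and the upper signs refer to bosons.

We first show that $B\ge\frac12$. This is immediate if at most one final particle is a fermion. For two fermions it follows from

$$(1+e^{-p_2})(1+e^{-p_3})\le2(1+e^{-p_2-p_3})\le2(1+e^{-p}).\tag{A2}$$

The matrix $\mathcal M_i^*\mathcal M_j$ is positive, so $\Gamma\ge\Gamma_0/2$, where $\Gamma_0$ is Eq. (A1) with $B=1$. Reactions with one RHN that we omit only add positive matrices to $\Gamma$.

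Take all momenta as incoming and write $s_k=(p_N+p_k)^2$. A scalar bilinear contributes $|2p\cdot p'|$ to a squared amplitude. A product of two chiral currents gives $4s_k^2$. For a fermion $\psi$ and a scalar current, the trace is

$$|\bar u_N\gamma^\mu P_Ru_\psi\,(p_1-p_2)_\mu|^2=4|s_1s_2|.$$

For a dipole with gauge boson momentum $k$ it is

$$\sum_\varepsilon|2\bar u_L\sigma^{\mu\nu}k_\mu\varepsilon_\nu P_Ru_N|^2=32\,(k\cdot p_N)(k\cdot p_L).$$

The results are collected in Table II.

| Operator | Squared amplitude times $\Lambda^4$ | Gauge multiplicity |
|---|---|---|
| $\mathcal O_{LNB}$ | $8\lvert C\rvert^2\lvert s_Bs_H\rvert$ | 2 |
| $\mathcal O_{LNW}$ | $8\lvert C\rvert^2\lvert s_Ws_H\rvert$ | $\sum_I{\rm Tr}\,\sigma_I^2=6$ |
| $\mathcal O_{HNe}$ | $4\lvert C\rvert^2\lvert s_{H^+}s_{H^0}\rvert$ | 1 |
| $\mathcal O_{duNe}$ | $4\lvert C\rvert^2s_d^2$ | 3 |
| $\mathcal O_{QuNL}$ | $\lvert C\rvert^2s_L^2$ | 6 |
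| $\mathcal O_{LNQd},\mathcal O_{LdQN}$ | $\lvert C_{LNQd}\,s_L+C_{LdQN}\,s_Q\rvert^2$ | 6 |
| $\mathcal O_{LNLe}$ | $\lvert C^{\alpha\beta}s_{\nu_\alpha}-C^{\beta\alpha}s_{\ell_\beta}\rvert^2$ | 1 for each ordered pair $(\alpha,\beta)$ |

**Table II.** Squared amplitudes for a fixed RHN flavor vector. Different rows have different external particles and do not interfere.

The relative signs in the last two rows follow from Fermi statistics and the Schouten identity. The amplitudes $\langle LN\rangle\langle Qd\rangle$, $\langle Ld\rangle\langle NQ\rangle$ and $\langle LQ\rangle\langle dN\rangle$ sum to zero and have moduli $|s_L|$, $|s_Q|$ and $|s_d|$. Since $s_L+s_Q+s_d=0$, they equal $s_L$, $s_Q$ and $s_d$ up to a common phase.

The basic phase space integral is

$$\frac1{2p}\int\frac{d^3p_1}{(2\pi)^32p_1}f_1\int d\Phi_2\,s^2=\frac p{12\pi^3}\int dp_1\,p_1^3f_1=\frac{\pi pT^4}{1440}\times\begin{cases}7&\text{(fermion)},\\8&\text{(boson)}.\end{cases}\tag{A3}$$

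The angular averages of $t^2$, $tu$ and $s|t|$ are $s^2/3$, $s^2/6$ and $s^2/2$. We now sum over the three choices of incoming particle.

For three SM fermions, $s_k^2$ gives $\frac53s^2$, and $s_ks_l$ with $k\ne l$ gives $-\frac56s^2$. Thus $|c_1s_1+c_2s_2|^2$ contributes to $\Lambda^4\Gamma_0$ the amount

$$\frac{14\pi pT^4}{1728}\left(|c_1|^2+|c_2|^2-{\rm Re}\,c_1c_2^*\right)=\frac{14\pi pT^4}{1728}\left(|c_1-\tfrac12c_2|^2+\tfrac34|c_2|^2\right).$$

For $\mathcal O_{LNLe}$, the bracket summed over $(\alpha,\beta)$ equals $3\|C^S\|^2+\|C^A\|^2$.

For one fermion and two bosons, the product of the two bosonic invariants contributes

$$\frac{\pi pT^4}{1440}\left(\frac76+\frac82+\frac82\right)=\frac{11\pi pT^4}{1728}.$$

Multiplying by the entries of Table II gives $\Gamma_0=\pi pT^4K/(1728\Lambda^4)$, with $K$ as in Eq. (6). This proves Eq. (5).

## Appendix B: Derivation of the entropy bound

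### 1. The H-theorem

The time derivatives of $E$ and $S$ involve only the diagonal elements of $\dot\varrho$ in the eigenbasis of $\varrho$. The commutator in Eq. (2) drops out of these elements. The collision terms reduce to Boltzmann terms for the eigenvalues, with amplitudes taken between eigenstates.

Define

$$y_i=\ln\frac{\varrho_i(1-f_\theta)}{f_\theta(1-\varrho_i)}.$$

The derivative of the integrand of $E-\theta S$ with respect to $\varrho_i$ is proportional to $\theta y_i$. Consider a reaction with forward and backward rates $R_\pm$. By energy conservation and detailed balance, the sum of $y_i$ over the RHNs it creates, minus the sum over those it destroys, is $-\ln(R_+/R_-)$. The reaction therefore contributes a positive multiple of $-(R_+-R_-)\ln(R_+/R_-)\le0$, and [11]

$$\dot E-\theta\dot S\le0.\tag{B1}$$

Any subset of the reactions thus gives a valid upper bound on the left-hand side.

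For $T>T_c$ we have $\theta=1$, and we use the relative entropy

$$D=E-S+\frac13=\frac1{6I}\sum_i\int dx\,x^2\,h(\varrho_i\|f),\qquad h(\varrho\|f)=\varrho\ln\frac\varrho f+(1-\varrho)\ln\frac{1-\varrho}{1-f}.$$

Initially $D\le\frac13$, and by Eq. (B1) this remains true. We write $\langle g\rangle=(6I)^{-1}\sum_i\int dx\,x^3g_i$ and

$$J=(\varrho-f)\,y=h(\varrho\|f)+h(f\|\varrho).$$

By Eq. (5), the reactions with one RHN contribute

$$\dot D_1\le-\frac{\pi\lambda_3}{3456}\frac{T^5}{\Lambda^4}\langle J\rangle.\tag{B2}$$

### 2. An entropy inequality

We show that

$$\langle J\rangle\ge3D^{4/3}\qquad\text{for }D\le\tfrac13.\tag{B3}$$

Both $h(\varrho\|f)$ and $h(f\|\varrho)$ vanish at $\varrho=f$. Their derivatives with respect to $\varrho$ are $y$ and

$$\frac{\varrho-f}{\varrho(1-\varrho)}=2\sinh\frac y2\,\left[(1-f)e^{-y/2}+fe^{y/2}\right].$$

The latter has the sign of $y$, and its modulus is at least $2\sqrt{f(1-f)}\,|y|=|y|\,{\rm sech}(x/2)$. Integrating from $f$ to $\varrho$, and abbreviating $h=h(\varrho\|f)$, we obtain

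$$J\ge\left[1+{\rm sech}(x/2)\right]h.$$

This is a two-point inequality of the type studied in Ref. [17].

Let $m=(9ID/4)^{1/3}$, so that $m\le1.622$. For $x\le m$ we have $1+{\rm sech}(x/2)>\sqrt3$. The function $x[1+{\rm sech}(x/2)]$ is increasing. Hence $xJ\ge\sqrt3\,\min(x,m)\,h$ for all $x$.

By convexity in $\varrho$, we also have $h\le\ln(1+e^x)\le\ln2+x/2+x^2/8$. It follows that

$$\int_0^mdx\,x^2(m-x)\,h\le m^4\left(\frac{\ln2}{12}+\frac m{40}+\frac{m^2}{240}\right)\le\frac{m^4}9.$$

Combining these estimates proves Eq. (B3):

$$\langle J\rangle\ge\sqrt3\left(mD-\frac{m^4}{9I}\right)=\frac{3\sqrt3}4\left(\frac{9I}4\right)^{1/3}D^{4/3}\ge3D^{4/3}.$$

### 3. Pair production

In the flavor universal case we also keep the annihilation of $N\bar N$ into SM pairs. The squared amplitude is $4|C|^2t^2$ or $4|C|^2u^2$ for each fermion state, and $8|C_{HN}|^2tu$ for the Higgs doublet. Each has angular average $\frac43|C|^2s^2$.

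Define $u_+=\varrho(1-f)$ and $u_-=f(1-\varrho)$, so that $y=\ln(u_+/u_-)$. For RHN momenta $x$ and $x'$, the loss term minus the gain term equals

$$(u_+u_+'-u_-u_-')\,\frac{(1\pm f_2)(1\pm f_3)}{(1-f)(1-f')}.$$

The fraction is at least 1 for bosons. For fermions it is at least $\frac12$, by the first inequality in Eq. (A2). Using the first equality in Eq. (A3), we can therefore write

$$\dot\varrho(x)=-\int dx'\,x\,x'^3\,w(x,x')\,(u_+u'_+-u_-u'_-),\qquad w(x,x')=w(x',x)\ge\frac{n\,T^5}{18\pi^3\Lambda^4}.$$

After symmetrization in $x$ and $x'$, the integrand of $-\dot D$ contains $(y+y')(u_+u'_+-u_-u'_-)\ge0$. We may thus replace $w$ by its lower bound. With $U_\pm=\langle u_\pm\rangle$, this gives

$$\dot D_2\le-\frac{7\pi n}{2160}\frac{T^5}{\Lambda^4}\,Z,\qquad Z=U_+\langle u_+y\rangle-U_-\langle u_-y\rangle.\tag{B4}$$

The functions $j_\pm=\pm(u_\pm y-u_++u_-)$ are nonnegative, and their sum is $J$. Since $U_+-U_-=E-1$,

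$$Z=U_+\langle j_+\rangle+U_-\langle j_-\rangle+(E-1)^2\ \ge\ \min(U_+,U_-)\,\langle J\rangle+(E-1)^2.$$

Now $U_+=E-\langle\varrho f\rangle$ and $U_-=1-\langle\varrho f\rangle$. We use $\varrho f\le\varrho/8+2f^2$ and $\langle f^2\rangle=1-9\zeta(3)/(2I)<0.05$. These imply

$$\min(U_+,U_-)\ge0.775-\tfrac78|E-1|.$$

Put $q=3D^{4/3}\le3^{-1/3}$. Using Eq. (B3) and $U_\pm\ge0$, and then minimizing over $|E-1|$, we find

$$Z\ge q\left(0.775-\tfrac78|E-1|\right)+(E-1)^2\ge q\left(0.775-\tfrac{49}{256}q\right)\ge\tfrac58\,q.\tag{B5}$$

Equations (B2)–(B5) combine to

$$\dot D\le-\frac{\pi\kappa}{3456}\frac{T^5}{\Lambda^4}\,3D^{4/3}.$$

Integration gives $D(T_c)\le[3^{1/3}+\tau(\kappa)]^{-3}$. With $\xi$ defined as in Eq. (9), this reads

$$E-S\le\xi^4-\tfrac43\xi^3\qquad\text{at }T=T_c.\tag{B6}$$

### 4. Evolution below the crossover

It remains to show that later interactions cannot bring $E$ below $\xi^4$. Write $S=\frac43\eta^3$. The thermal state minimizes the energy at fixed entropy, so $E\ge\eta^4$.

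Fix $0<\xi'<\xi$. The function $\phi_\theta(z)=z^4-\frac43\theta z^3$ decreases strictly on $[0,\theta]$. By Eq. (B6), the quantity

$$W=E-\theta S-\phi_\theta(\xi')$$

is negative at $T_c$. Whenever $W\le0$ we have $\phi_\theta(\eta)\le\phi_\theta(\xi')$, and hence $\eta\ge\xi'$. Equation (B1) then gives

$$\dot W\le-\tfrac43\dot\theta\,(\eta^3-\xi'^3)\le0.$$

Thus $W$ stays negative, and $E\ge\xi'^4$ at all later times. Letting $\xi'\to\xi$ and using Eq. (4) proves Eq. (9).

## Appendix C: Derivation of the flavor-resolved bounds

### 1. The linear kinetic equation

For $\mathcal I=0$, let $G(t,t')$ solve $\partial_tG=-(i\Omega+\Gamma/2)G$ with $G(t',t')=\mathbb 1$. Equation (2) has the solution

$$f-\varrho(t)=G(t,t_0)\,[f-\varrho(t_0)]\,G(t,t_0)^\dagger-\int_{t_0}^tdt'\,(f_\theta-f)\,G(t,t')\,\Gamma\,G(t,t')^\dagger.$$

Since $\varrho(t_0)\ge0$ and $f_\theta\ge f$, we have ${\rm Tr}\,\varrho\ge f\,(3-{\rm Tr}\,GG^\dagger)$, where $G=G(t,t_0)$.

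Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $G$. On the $k$th exterior power of flavor space, $G$ has norm $\sigma_1\cdots\sigma_k$. On this space $\Omega$ preserves norms, and squared norms decay at a rate no smaller than the sum of the $k$ smallest eigenvalues of $\Gamma$. Because $\Gamma\ge\gamma K$,

$$\prod_{j=1}^k\sigma_j^2\le\prod_{j=1}^ke^{-\lambda_{4-j}\int\gamma\,dt},\qquad k=1,2,3.$$

For two decreasing sequences of positive numbers, inequalities between all partial products imply the same inequalities between partial sums [18]. This proves Eq. (11). The same argument applies to $\bar\varrho$.

For Eq. (5), the exponent in Eq. (11) is at least $x\tau(\lambda_j)$. The function $e^xf$ increases and $e^{-\tau x}$ decreases. Chebyshev's integral inequality with weight $x^3e^{-x}$ therefore gives

$$\frac1I\int dx\,x^3f\,e^{-\tau x}\le(1+\tau)^{-4},$$

and Eq. (12) follows.

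### 2. Gauge boson decays

We start the evolution at $T_1=20$ GeV and normalize $x$ and $\theta$ there. At this temperature the effective numbers of SM degrees of freedom are below 89. The Hubble rate is then at most $T^2/M_1$ with $M_1=7.57\times10^{17}$ GeV, again allowing for the RHNs. In evaluating the rate we take $aT$ to be constant, which holds to about one percent in the relevant range.

With $v=246$ GeV, the operator $\mathcal O_{HNe}$ gives a right-handed $W$ coupling of modulus $|C_{HNe}|m_Wv/(\sqrt2\Lambda^2)$. A chiral coupling $g_R$ has polarization sum $\sum|\mathcal M|^2=2|g_R|^2m_V^2$.

The dipoles give couplings $d_V\,\bar\psi\sigma^{\mu\nu}NV_{\mu\nu}$ with

$$d_W=\frac{v\,C_{LNW}}{\Lambda^2},\qquad d_Z=\frac{v\,(c_wC_{LNW}-s_wC_{LNB})}{\sqrt2\,\Lambda^2}.$$

For these, $\sum|\mathcal M|^2=4|d_V|^2m_V^4$. The two $W$ couplings do not interfere for massless leptons. The total over both bosons is therefore $m_Z^4v^2K_V/\Lambda^4$.

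In the narrow width approximation, each boson contributes

$$\Gamma_V=\frac{\sum\mathcal M^\dagger\mathcal M}{16\pi p^2}\int_{m_V^2/4p}^\infty dk\left[\frac1{e^{k/T}+1}+\frac1{e^{(k+p)/T}-1}\right].$$

Dropping the second term and using $m_W<m_Z$ in the lower limit gives $\Gamma\ge\gamma K_V$, with

$$\gamma=\frac{m_Z^4v^2T}{16\pi\Lambda^4p^2}\ln(1+e^{-z}),\qquad z=\frac{m_Z^2}{4pT}.$$

Let $z_1=m_Z^2/(4xT_1^2)=5.197/x$. For $z\ge z_1$, concavity of the logarithm gives $\ln(1+e^{-z})\ge e^{z_1-z}\ln(1+e^{-z_1})$. Hence

$$\int\gamma\,dt\ge\frac{m_Zv^2M_1}{4\pi\Lambda^4\sqrt x}\int_{z_1}^\infty dz\,\sqrt z\,\ln(1+e^{-z})\ge\frac{v^2M_1T_1}{2\pi\Lambda^4}\,z_1\ln(1+e^{-z_1}).$$

The function $z\ln(1+e^{-z})$ is log-concave, so its minimum on an interval lies at an endpoint. For $1.6\le x\le20$ it exceeds 0.123. Thus $\int\gamma\,dt\ge(365\ {\rm TeV}/\Lambda)^4$ throughout this window.

Using $f\le\frac12-\frac x4+\frac{x^3}{48}$ below the window and $f\le e^{-x}$ above it, we find that the window contains more than 93.4% of the equilibrium energy. Each species in equilibrium at $T_1$ contributes at least $(10.75/89)^{4/3}>0.0597$ to $\Delta N_{\rm eff}$. Since $0.934\times0.0597>0.0557$, Eq. (11) gives Eq. (14).
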